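\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dle}{\mathrel{\dot{\le}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}
\title{Sum GDoF of the $K$ User Broadcast Channel:\\ Arbitrary Channel Strengths and the Strong Interference Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum generalized degrees of freedom (GDoF) of the broadcast channel under finite precision CSIT are characterized for any number of users, any numbers of antennas and arbitrary channel strengths, provided that the users are statistically identical. The answer is a single-letter formula, achieved by rate splitting across channel states. It is an outer bound for every network, and it extends to partial CSIT under a triangle condition. For exchangeable users it shows that transmitter cooperation gives no sum GDoF gain. The symmetric $K$ user MISO BC with cross links stronger than direct links, left open by Davoodi, Yuan and Jafar, is solved for every $K$ under finite precision CSIT, and for all sufficiently large $K$ at every positive CSIT quality.
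\end{abstract}

\section{Introduction}
The high SNR capacity of a multi-antenna downlink depends on how strong its links are and on the quality of the channel state information at the transmitter (CSIT). When all links are equally strong and CSIT has finite precision, the multiplexing gain collapses. This was conjectured in \cite{LSW} and proved in \cite{AIS} by the aligned image sets (AIS) argument. Davoodi, Yuan and Jafar \cite{DYJ} then gave each link a strength exponent $\alpha_{kl}$ and a CSIT exponent $\beta_{kl}$. They found the sum GDoF for two users with arbitrary exponents. For $K$ users they solved the case in which direct links have strength $1$, all cross links have one strength $\alpha\le1$, and all links have the same $\beta$. They left $\alpha>1$ open, and asked whether the available ideas can close the GDoF gaps in general.

Later work has largely stayed with few users or restricted strengths. Under finite precision CSIT, \cite{SLS} solves the three user channel in a weak interference regime. For the symmetric three user channel with $\alpha=2$ it gives the outer bound $15/4$. For large asymmetric networks, \cite{CWJ} turns from exact values to extremal gains, again under weak interference. The regime $\alpha>1$ is recorded as open in \cite{PJC}. When the strengths or the CSIT vary with time, coding across the states can beat separate coding. Exact results of this kind are known for two users \cite{TJSP,SGJ,CEJ}, while \cite{RHC} gives bounds and special cases for more users.

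The main obstacle is the outer bound. The basic AIS inequality compares the entropies at two receivers. In a large network, however, the cost of a piece of signal depends on \emph{how many} receivers are forced to decode it. We show that any reliable code, linear or not, assigns each receiver a noise floor in each channel use, and that the receiver must decode everything above its floor. An averaging argument then charges each piece of signal to the receivers that decode it, in equal shares.

The resulting bound holds for every network. It is tight whenever the users are statistically identical, which is the usual assumption for users who move independently over the same area. Each realization of the network may be arbitrarily asymmetric. The same method also gives exact results for $\alpha>1$. Section \ref{sec:main} states the results and the cases that remain open.

Several ingredients have earlier sources. The bound on the probability that two codewords align is the central idea of \cite{AIS}. Expressing it as a kernel and selecting a dominant scale is modeled on the dimension profiles of Falconer and Howroyd \cite{FH,Fal}. The averaging step uses the standard proof of Shearer's lemma \cite{CGFS}. Splitting messages over subsets of users appears in \cite{HC,SLS,LYS}, and repeating a codeword across states appears in \cite{TJSP,SGJ}.

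\section{System Model}
\subsection{The Channel}
A transmitter with $M$ antennas sends independent uniform messages $W=(W_1,\dots,W_K)$ to $K\ge2$ receivers with $N$ antennas each. In slot $t$,
\[
Y_k(t)=\bH_k(t)X(t)+Z_k(t),\qquad [\bH_k(t)]_{rm}=\sqrt{P^{\alpha_{krm}(t)}}\,G_{krm}(t).
\]
All symbols are real, the noise is standard Gaussian, and each transmit antenna has unit average power. Row $r$ of $\bH_k$ is denoted $h_{kr}$. For the MISO BC ($N=1$) we drop the index $r$.

\begin{definition}
The users are \emph{exchangeable} if permuting them does not change the law of the array $\alpha(t)$. They are \emph{statistically identical} if this holds when arrays that differ only in the labeling of the transmit antennas are identified.
\end{definition}
Users whose strengths are drawn independently from one arbitrary law are exchangeable. The users of the time-invariant symmetric network of \cite{DYJ} are statistically identical.

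\subsection{Partial CSIT and the Bounded Density Assumption}
Following \cite{DYJ}, let $G_{krm}=\hat G_{krm}+\sqrt{P^{-\beta_{krm}}}\,\tilde G_{krm}$ with $0\le\beta_{krm}\le\alpha_{krm}$. \emph{Finite precision} CSIT means $\beta=0$. The exponent arrays take finitely many values, and the slots are i.i.d. Every $\hat G_{krm}$ and $\tilde G_{krm}$ has magnitude at most $\Delta$, and has conditional density at most $f_{\max}$ given all other variables of its slot. We take $\Delta,f_{\max}\ge1$.

Put $\Omega=(\alpha,\beta,\hat G)$. All nodes know $\Omega^n$, and Receiver $k$ also knows $\bH_k^n$. We write $\hat h_{kr}$ for the row $h_{kr}$ with $\hat G$ in place of $G$. Logarithms are binary, and constants in $O(\cdot)$ do not depend on $P$ or on the block length $n$.

\begin{definition}
A channel is \emph{regular} for quadratic seminorms $\|x\|_{kr}\le P^{O(1)}|x|$, determined by $\Omega$, if there is $\nu(\Omega)\ge1$ with $\E\log\nu=O(1)$ such that, for all $x$ and $\epsilon>0$,
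\begin{align}
\E[(h_{kr}x)^2\mid\Omega]&\le\nu^2\|x\|_{kr}^2,\label{R1}\\
\Pr\big(|h_{kr}x|<\epsilon\|x\|_{kr}\mid\Omega,h_{k1},\dots,h_{k,r-1}\big)&\le\nu\epsilon.\label{R2}
\end{align}
It \emph{has profile} $\alpha$ if it is regular for $\|x\|_{kr}^2=\sum_mP^{\alpha_{krm}}x_m^2$.
\end{definition}
Integrating (\ref{R2}) gives, under the same conditioning,
\begin{equation}\label{logb}
\E\log|h_{kr}x|\ge\log\|x\|_{kr}-\log(e\nu).
\end{equation}

\begin{lemma}\label{reg}
The partial CSIT channel is regular for $\|x\|_{kr}^2=(\hat h_{kr}x)^2+\sum_mP^{\alpha_{krm}-\beta_{krm}}x_m^2$. It has profile $\alpha$ if $\beta=0$. For any $\beta$, it has profile $\alpha$ if the estimates are removed from $\Omega$.
\end{lemma}
\begin{proof}
Write $\|x\|^2=u^2+v^2$ with $u=|\hat hx|$. Since $|hx-\hat hx|\le\sqrt M\Delta v$, (\ref{R1}) holds. If $u\ge2\sqrt M\Delta v$, then $|hx|\ge u/2\ge\|x\|/3$, which gives (\ref{R2}). Otherwise $\|x\|\le3\sqrt M\Delta v$, and some $\tilde G$ has a coefficient of magnitude at least $v/\sqrt M$ in $hx$. Its density bound gives (\ref{R2}) with $\nu=6M\Delta f_{\max}$. For the last two claims, apply the density bound of $\tilde G$ or of $\hat G$, respectively, to the term of $hx$ with the largest $P^{\alpha_{krm}}x_m^2$.
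\end{proof}
Independent Rayleigh fading with variances $P^{\alpha_{krm}}$ also has profile $\alpha$.

\subsection{GDoF}
Let $C_\Sigma(P)$ be the sum capacity and put $\ell=\frac12\log P$. The sum GDoF value is $\mathcal D_\Sigma=\lim_{P\to\infty}C_\Sigma(P)/\ell$. Inequalities for $\mathcal D_\Sigma$ apply to both the upper and the lower limit. We write $\cH_K=1+\frac12+\dots+\frac1K$.

\section{Main Results}\label{sec:main}
\subsection{Arbitrary Channel Strengths}
Fix an array $\alpha$. For $\rho\in\mathbb R_+^M$, define
\[
f_k(\rho)=\max_{\mathcal M}\sum_{(r,m)\in\mathcal M}(\alpha_{krm}-\rho_m),
\]
where $\mathcal M$ ranges over the matchings, possibly empty, between receive and transmit antennas. Given \emph{floors} $s=(s_{kr})\in\mathbb R_+^{K\times N}$, put
\begin{equation}\label{theta}
\theta_{km}=\max_r(\alpha_{krm}-s_{kr})^+.
\end{equation}
This is the number of levels of antenna $m$ that User $k$ sees above its floors. Let $\theta_{(i)m}$ be the $i$th largest of $\theta_{1m},\dots,\theta_{Km}$, and let $\theta_{(K+1)m}=0$. With $\wedge$ the entrywise minimum of vectors indexed by $m$, define
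\begin{gather}
e_{k,i}=f_k(\theta_k\wedge\theta_{(i+1)})-f_k(\theta_k),\qquad 0\le i\le K,\nonumber\\
\phi(\alpha,s)=\sum_{k=1}^K\sum_{i=1}^K\frac{e_{k,i}-e_{k,i-1}}{i},\qquad \Phi(\alpha)=\max_s\phi(\alpha,s).\label{Phi}
\end{gather}
Note that $e_{k,0}=0$.

\begin{theorem}\label{T1}
Every broadcast channel with profile $\alpha(t)$, in particular every one with finite precision CSIT, satisfies
\[
C_\Sigma(P)\le\E[\Phi(\alpha)]\,\ell+O(\log\log P).
\]
If the users are statistically identical, then the sum rate $\E[\Phi(\alpha)]\,\ell-O(1)$ is achievable with equal rates for all users, and so
\[
\mathcal D_\Sigma=\E[\Phi(\alpha)].
\]
\end{theorem}

The following observations explain the formula and some of its consequences.
\begin{enumerate}
\item {\bf Meaning of the formula.} Let $N=1$. For $s_k<y<\max_m\alpha_{km}$ put
\[
\kappa_k(y)=\min_{m:\,\alpha_{km}>y}\big|\{j:\theta_{jm}>\alpha_{km}-y\}\big|.
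\]
This is the smallest number of users who must decode a symbol that reaches User $k$ at level $y$. The set of such $y$ with $\kappa_k(y)\le i$ has length $\max_m(\theta_{km}-\theta_{(i+1)m})^+=e_{k,i}$. Hence
\begin{equation}\label{int}
\phi(\alpha,s)=\sum_k\int_{s_k<y<\max_m\alpha_{km}}\frac{dy}{\kappa_k(y)}.
\end{equation}
A received signal level is worth the reciprocal of the size of the smallest group that can use it.

\item {\bf Two users.} For $K=2$ and $N=1$ we have $2\phi=(e_{2,1}+e_{1,2})+(e_{1,1}+e_{2,2})$. Both brackets are largest at $s=0$, where they equal the quantities $D_1,D_2$ of \cite{DYJ} with $\beta=0$. A fixed network has sum GDoF $\min(D_1,D_2)$, while statistically identical users obtain $\E[(D_1+D_2)/2]$. For strengths in $\{0,1\}$ this agrees with the two user formula of \cite{SGJ}.

\item {\bf Partially connected networks.} If $N=1$ and all strengths lie in $\{0,1\}$, then (\ref{int}) gives
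\[
\Phi(\alpha)=\max_{\mathcal S\subseteq[K]}\ \sum_{k\in\mathcal S}\ \max_{m:\,\alpha_{km}=1}\frac1{|\{j\in\mathcal S:\alpha_{jm}=1\}|},
\]
where an empty maximum is zero. Suppose that the users are ranked at random in each slot, and that the user of rank $i$ hears antennas $1,\dots,i$. Then $\mathcal D_\Sigma=\cH_K$. For each fixed ranking, the pairwise AIS bounds used in \cite{DYJ} allow only $1$.

\item {\bf Transmitter cooperation.} For exchangeable users, the optimal scheme sends each codeword from a single antenna.
\begin{corollary}\label{C1}
Under finite precision CSIT with exchangeable users, the broadcast channel has the same sum GDoF as the $X$ network in which the $M$ antennas are separate transmitters with independent messages.
\end{corollary}
This contrasts with fixed networks, where \cite{CWJ} finds large gains of cooperation over treating interference as noise.

\item {\bf Partial CSIT.} In \cite{DYJ} only the difference $\alpha-\beta$ matters for cross links. The same is true under a triangle condition.
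\begin{corollary}\label{C2}
Let $N=1$, $M=K$ and $\gamma_{kl}=\alpha_{kl}-\beta_{kl}$. Suppose that in every slot
\begin{equation}\label{tri}
\alpha_{kl}\le\alpha_{kk},\qquad \gamma_{kl}+\alpha_{lm}\le\gamma_{km}+\alpha_{ll}\qquad\text{for all }k,l,m.
\end{equation}
Put $\alpha'_{kk}=\alpha_{kk}$ and $\alpha'_{kl}=\gamma_{kl}$ for $l\ne k$. Then the conclusions of Theorem \ref{T1} hold with $\alpha'$ in place of $\alpha$.
\end{corollary}
Condition (\ref{tri}) covers the symmetric network of \cite{DYJ} with $\alpha\le1$. It also covers equally strong links with arbitrary time-varying CSIT qualities $\beta_{kl}(t)=\beta_k(t)$, and the whole regime of \cite{SLS} with such qualities.
\end{enumerate}

\subsection{The Strong Interference Regime}
Let $N=1$ and $M=K$. In all slots let $\alpha_{kk}=1$, $\alpha_{kl}=\alpha>1$ for $l\neq k$, and $\beta_{kl}=\beta\in[0,1]$. Put $a=\alpha-1$ and
\begin{align*}
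D_{\rm fp}&=\alpha+a+\sum_{i=3}^K\frac1i\min\big\{a,\ (\alpha-(i-2)a)^+\big\},\\
D_{\rm zf}&=\alpha+(K-1)\beta+\frac a{K-1},\qquad\qquad \eta_K=\cH_K-\frac12-\frac1{K-1}.
\end{align*}

\begin{theorem}\label{T2}
For this channel:
\begin{enumerate}
\item[(i)] For all $\beta$, $\ \max(D_{\rm fp},D_{\rm zf})\le\mathcal D_\Sigma\le D_{\rm fp}+(K-1)\beta$. In particular, $\mathcal D_\Sigma=D_{\rm fp}$ when $\beta=0$.
\item[(ii)] If $(K-2)\beta\ge3\eta_Ka$, then $\mathcal D_\Sigma=D_{\rm zf}$.
\end{enumerate}
\end{theorem}

For $K=2$ we have $\eta_2=0$, and (ii) recovers the value $2\alpha-1+\beta$ from \cite{DYJ}. Since $\eta_K=O(\log K)$, part (ii) applies to every $\alpha>1$ and $\beta>0$ once $K$ is large enough. For $K\ge3$ some hypothesis is necessary, because $D_{\rm fp}>D_{\rm zf}$ for small $\beta$. We do not determine the exact value in the window $0<(K-2)\beta<3\eta_Ka$.

At $\beta=0$ the behavior differs sharply from the case $\alpha\le1$. For small $a$ and $K\ge3+1/a$, the sum GDoF is $1+a\ln(1/a)+O(a)$. For $K=3$ and $\alpha=2$ it is exactly $10/3$, below the bound $15/4$ of \cite{SLS}. The scheme for this example uses three slots. In each slot two users have floor $0$ and receive two private symbols and one shared symbol between them, while the third user has floor $1$. One more symbol is repeated in all three slots, and each user decodes it in the slot where its own floor is high.

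\section{Proof of Theorem \ref{T1}}
For a covariance matrix $\Sigma$, define $\psi_k(\Sigma)=\frac12\E[\log\det(I+\bH_k\Sigma\bH_k^{\sf T})\mid\Omega]$. This function is increasing in $\Sigma$.

\begin{lemma}\label{gauss}
(a) Suppose that the channel has profile $\alpha$, and that $\Sigma$ is diagonal with $\Sigma_{mm}$ within a constant factor of $P^{-\rho_m}$. Then $\psi_k(\Sigma)=\ell f_k(\rho)+O(1+\log\nu)$.

(b) Suppose that the entries of a square matrix are distinct estimates $\hat G$ multiplied by factors in $[0,1]$ that depend only on $P$ and the exponents. If the factors equal $1$ along some permutation, then $\E\big|\log|\det|\big|=O(1)$.
\end{lemma}
\begin{proof}
(a) By the Cauchy--Binet formula, $\det(I+\bH_k\Sigma\bH_k^{\sf T})$ is the sum of the squares of all minors of $\bH_k\Sigma^{1/2}$, including the empty minor. It is therefore at most $O(1)P^{f_k(\rho)}\prod_{r,m}(1+P^{-\alpha_{krm}}[\bH_k]_{rm}^2)$. Jensen's inequality and (\ref{R1}) give the upper bound.

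For the lower bound, take an optimal matching $(r_1,m_1),(r_2,m_2),\dots$ with $r_1<r_2<\cdots$. Let $\delta_p$ be the minor of $\bH_k$ on the first $p$ matched rows and columns, with $\delta_0=1$. Then $\delta_p=h_{kr_p}x$, where the cofactor vector $x$ depends only on earlier rows and $|x_{m_p}|=|\delta_{p-1}|$. By (\ref{logb}),
\[
\E\log|\delta_p|\ge\E\log|\delta_{p-1}|+\ell\alpha_{kr_pm_p}-\log(e\nu).
\]
Iterating gives the claim.

(b) The determinant is bounded above. Move the permutation to the diagonal. Each leading minor is then $\delta_p=\delta_{p-1}\hat G+\delta'$, where $\hat G$ is the new diagonal entry and $\delta'$ does not involve it. The density bound gives $\E\log|\delta_p|\ge\E\log|\delta_{p-1}|-\log(2ef_{\max})$.
\end{proof}

\subsection{Outer Bound}
Lemmas \ref{floor} and \ref{avg} below hold for every regular channel. They are used again for Theorem \ref{T2}.

Fix a sequence of codes with vanishing error probability. All information quantities are conditioned on $\Omega^n$, so that the codeword $X=X^n$ is a function of $W$. We write $A\dle B$ if $A\le B+nO(\log\log P)+o(n)$. For a function $U$ of $(W,\Omega^n)$, put
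\[
J_k(U)=I(W;Y_k^n,\bH_k^n\mid U).
\]
By the chain rule, $J_k(U)$ decreases when $U$ is refined, and $J_k(\emptyset)-J_k(U)\le H(U)$. Since the Gaussian law maximizes entropy for a given covariance,
\begin{equation}\label{maxent}
J_k(U)\le\sum_t\E\,\psi_k\big(\mathrm{Cov}(X(t)\mid U)\big).
\end{equation}
Let $V=\lfloor X\rfloor$, taken entrywise. The power constraint gives $H(V)=O(n)$.

\subsubsection{Every Code Has Noise Floors}
Choose an integer $L=O(\log P)$ such that $\|x\|_{kr}\le2^L$ whenever $|x|\le\sqrt M$. Write $\|x\|_{kr}=|B_{kr}x|$ with an $M\times M$ matrix $B_{kr}$. For $\sigma\in\{0,\dots,L\}^{n\times N}$, let $|\sigma|$ be the sum of its entries, and define the quantizer of User $k$ by
\[
q_\sigma(x)=\big(\lfloor2^{-\sigma(t,r)}B_{kr}(t)x(t)\rfloor\big)_{t,r}.
\]

\begin{lemma}\label{floor}
For each $k$ there is a function $S_k$ of $(W,\Omega^n)$, with values in $\{0,\dots,L\}^{n\times N}$, such that $Q_k=(W_k,V,S_k,q_{S_k}(X))$ satisfies
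\begin{equation}\label{key}
H(Q_k\mid U)\dle H(U\mid Q_k)+J_k(U)-\E|S_k|
\end{equation}
for every function $U$ of $(W,\Omega^n)$.
\end{lemma}
\begin{proof}
Condition on $(\Omega^n,W_k,V)$, and let $\mu$ be the conditional law of $X$. Let $\mu_\sigma(x)$ be the mass of the $q_\sigma$-cell containing $x$. Let $\mu_\sigma^+(x)$ be the mass of the $3^{nNM}$ cells whose indices differ from $q_\sigma(x)$ by at most $1$ in each coordinate. Summing over cells gives
\begin{equation}\label{nb}
\E\big[\mu_\sigma^+(X)/\mu_\sigma(X)\big]\le3^{nNM}.
\end{equation}
Define $S_k$ to be a value of $\sigma$ that maximizes $2^{-|\sigma|}\mu_\sigma(X)$.

Let $p$ be the conditional density of $Y_k^n$ given $\bH_k^n$, evaluated at the actual output. Averaging over the noise gives
\[
\E[p\mid X=x]=\sum_{x'}\mu(x')\,\E\prod_{t,r}\frac1{\sqrt{4\pi}}\exp\Big(-\tfrac14\big(h_{kr}(t)(x(t)-x'(t))\big)^2\Big).
\]
For each $x'$, let $\sigma(t,r)$ be the least nonnegative integer with $\|x(t)-x'(t)\|_{kr}\le2^{\sigma(t,r)}$. It is at most $L$, because $x$ and $x'$ have the same integer part. By (\ref{R2}), conditionally on the earlier rows and for any vector $z$,
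\[
\E e^{-(h_{kr}z)^2/4}=\int_0^\infty\Pr(|h_{kr}z|<u)\,\frac u2e^{-u^2/4}\,du\le\min\Big\{1,\frac{\nu\sqrt\pi}{\|z\|_{kr}}\Big\}.
\]
So the factor $(t,r)$ has conditional expectation at most $\nu(t)2^{-\sigma(t,r)}$. Moreover, $x'$ is counted in $\mu^+_\sigma(x)$. With $\bar\nu=\prod_t\nu(t)^N$ we obtain
\[
\E[p\mid X]\le\bar\nu\sum_\sigma2^{-|\sigma|}\mu^+_\sigma(X)\le\bar\nu\,2^{-|S_k|}\mu_{S_k}(X)\sum_\sigma\frac{\mu_\sigma^+(X)}{\mu_\sigma(X)}.
\]
Now remove the conditioning. There are $(L+1)^{nN}$ values of $\sigma$, so Jensen's inequality and (\ref{nb}) give
\[
\E|S_k|+\E[-\log\mu_{S_k}(X)]\dle\E[-\log p]=J_k(W_k,V)+\tfrac{nN}2\log(2\pi e)\dle J_k(W_k).
\]
For each $\sigma$ the cell masses form a probability distribution. Hence, by Gibbs' inequality,
\[
H(q_{S_k}(X)\mid W_k,V,S_k)\le\E[-\log\mu_{S_k}(X)].
\]
Since $H(V,S_k)\dle0$, it follows that $H(Q_k\mid W_k)\dle J_k(W_k)-\E|S_k|$. Fano's inequality gives $H(W_k)\dle J_k(\emptyset)-J_k(W_k)$. Adding these,
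\[
H(Q_k)\dle J_k(\emptyset)-\E|S_k|.
\]
Finally, $H(Q_k\mid U)=H(U\mid Q_k)+H(Q_k)-H(U)$ and $H(U)\ge J_k(\emptyset)-J_k(U)$. This proves (\ref{key}).
\end{proof}

Put $s_{kr}(t)=S_k(t,r)/\ell$ and $S=(S_1,\dots,S_K)$, so that $H(S)\dle0$. Two codewords $x,x'$ with the same value of $Q_k$ satisfy
\begin{equation}\label{cell}
|x_m(t)-x'_m(t)|\le1,\qquad\|x(t)-x'(t)\|_{kr}\le\sqrt M\,P^{s_{kr}(t)/2}.
\end{equation}

\subsubsection{Sharing the Cost of Decoded Information}
Suppose that for each value of $(\Omega^n,S)$ we specify a finite list $\cA_k$ of functions of $X$, called the \emph{atoms} of User $k$. Suppose also that for each set $\cB\subseteq[K]\setminus\{k\}$ we specify a sublist $\cA_k(\cB)$ of atoms \emph{covered} by $\cB$. Order the users uniformly at random, and let $\cB_k$ be the set of users preceding $k$. The \emph{price} of an atom $\xi\in\cA_k$ is $p(\xi)=\Pr(\xi\notin\cA_k(\cB_k))$, where only the order is random. Let $U_{k,\tau}$ consist of $V$, $S$ and all atoms of User $k$ with price at most $\tau$.

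\begin{lemma}\label{avg}
Suppose that $H(\cA_k\mid Q_k,S)\dle0$ and $H(\cA_k(\cB)\mid Q_\cB,V,S)\dle0$ for all $k$ and $\cB$, where $Q_\cB=(Q_j)_{j\in\cB}$. Then
\[
n\sum_kR_k\dle\sum_k\int_0^1\big(J_k(U_{k,\tau})-\E|S_k|\big)\,d\tau.
\]
\end{lemma}
\begin{proof}
The messages are part of $Q_1,\dots,Q_K$. So for every order, the chain rule and the second hypothesis give
\begin{align}
n\sum_kR_k&\dle\sum_kH(Q_k\mid Q_{\cB_k},V,S)\dle\sum_kH(Q_k\mid\cA_k(\cB_k),V,S)\nonumber\\
&\le\sum_k\big(H(Q_k,\cA_k\mid V,S)-H(\cA_k(\cB_k)\mid V,S)\big).\label{chain}
\end{align}
Fix the value of $(\Omega^n,S)$, and list the atoms of User $k$ as $\xi_1,\xi_2,\dots$ in order of increasing price. Conditioning reduces entropy, so
\[
H(\cA_k(\cB)\mid V)\ge\sum_{i:\,\xi_i\in\cA_k(\cB)}H(\xi_i\mid\xi_1,\dots,\xi_{i-1},V).
\]
For $\cB=\cB_k$, the average of the right side over orders is
\[
\sum_i(1-p(\xi_i))H(\xi_i\mid\xi_1,\dots,\xi_{i-1},V)=\int_0^1H(U_{k,\tau}\mid V)\,d\tau.
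\]
Thus the average of the $k$th term in (\ref{chain}) is at most $\int_0^1H(Q_k,\cA_k\mid U_{k,\tau})\,d\tau$. The first hypothesis lets us drop $\cA_k$ from this expression. It also gives $H(U_{k,\tau}\mid Q_k)\dle0$. Now apply (\ref{key}).
\end{proof}

\subsubsection{The GDoF Bound}
Let the channel have profile $\alpha(t)$, and form $\theta(t)$ from $\alpha(t)$ and $s(t)$ by (\ref{theta}). The atoms of User $k$ are
\[
\lfloor2^uX_m(t)\rfloor,\qquad t\in[n],\quad m\in[M],\quad u\in\mathbb Z,\quad1\le u\le\ell\theta_{km}(t).
\]
An atom is covered by $\cB$ if it is also an atom of some member of $\cB$. By (\ref{cell}), $Q_k$ confines $X_m(t)$ to an interval of length $\sqrt M\,2^{-\ell\theta_{km}(t)}$. The finest atom for each $(t,m)$ then has $O(1)$ possible values, and it determines the coarser ones. So both hypotheses of Lemma \ref{avg} hold.

An atom that belongs to exactly $i$ users has price $1/i$. Let $\tau\in[\frac1{i+1},\frac1i)$ if $i<K$, and $\tau\in[0,\frac1K)$ if $i=K$. Then $U_{k,\tau}$ contains precisely the atoms with $u\le\ell\rho_m$, where $\rho=\theta_k\wedge\theta_{(i+1)}$. Hence $\mathrm{Cov}(X(t)\mid U_{k,\tau})\preceq4M\,\mathrm{diag}(P^{-\rho_m})$. By (\ref{maxent}) and Lemma \ref{gauss},
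\[
J_k(U_{k,\tau})\dle\ell\sum_t\E f_k(\theta_k\wedge\theta_{(i+1)}).
\]
Also $\alpha_{krm}-\theta_{km}\le s_{kr}$, so $f_k(\theta_k)\le\sum_rs_{kr}$. Therefore $J_k(U_{k,\tau})-\E|S_k|\dle\ell\sum_t\E e_{k,i}(t)$. Lemma \ref{avg} and summation by parts now give
\[
n\sum_kR_k\dle\ell\sum_t\E\sum_k\Big(\sum_{i<K}\frac{e_{k,i}(t)}{i(i+1)}+\frac{e_{k,K}(t)}K\Big)=\ell\sum_t\E\,\phi(\alpha(t),s(t))\le n\ell\,\E\Phi(\alpha).
\]
Dividing by $n$ and letting $n\to\infty$ proves the outer bound.

\subsection{Achievability}
We use coded time sharing and the random coding theorem for the multiple access channel \cite{EGK}. If the users are statistically identical but not exchangeable, relabel the transmit antennas uniformly at random in each slot. This makes the users exchangeable and leaves $\Phi$ unchanged.

Let $s^*(\alpha)$ be a maximizer in (\ref{Phi}). In each slot draw a uniform permutation $\pi$ of the users, known to all nodes, and use the floors $s=\pi^{-1}s^*(\pi\alpha)$. Then $\phi(\alpha,s)=\Phi(\alpha)$, and the joint law of $(\alpha,s)$ is invariant under permutations of the users.

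For each nonempty $A\subseteq[K]$ and each antenna $m$, create a message $W_{A,m}$ that is divided equally among the users in $A$. Encode it over all $n$ slots with an independent unit power Gaussian codebook $X_{A,m}$. Antenna $m$ sends
\[
X_m(t)=\sum_A\sqrt{2^{-K}P^{-\rho_{A,m}(t)}}\,X_{A,m}(t),\qquad\rho_{A,m}=\max_{j\notin A}\theta_{jm},\quad\rho_{[K],m}=0.
\]

Receiver $k$ treats the codewords with $k\notin A$ as noise and decodes all the others. This is a multiple access channel. Consider successive decoding in order of decreasing $|A|$, with some tie-breaking rule. The rate available to a codeword is $\E[\psi_k(\Sigma)-\psi_k(\Sigma')]$, where $\Sigma$ and $\Sigma'$ are the covariances of the undecoded signals before and after its removal. By Lemma \ref{gauss}, this equals $\ell\,\E[f_k(\rho)-f_k(\rho')]+O(1)$. Here $\rho_m$ and $\rho'_m$ are the smallest exponents $\rho_{A,m}$ among the corresponding undecoded codewords.

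Let $d^k_{A,m}$ be the average of $\E[f_k(\rho)-f_k(\rho')]$ over all tie-breaking rules. The multiple access region is convex, so Receiver $k$ can decode all its codewords at rates $\ell d^k_{A,m}-O(1)$. Swapping two members of $A$ preserves both $A$ and the law of $(\alpha,s)$. Hence $d^k_{A,m}$ has the same value $d_{A,m}$ for all $k\in A$, and these rates are achievable at all receivers at once.

It remains to add the rates. Suppose that Receiver $k$ has removed its codewords with $|A|>i$. Every remaining codeword on antenna $m$ has $k\notin A$ or $|A|\le i$, so its exponent is at least $\theta_{km}\wedge\theta_{(i+1)m}$. This value is attained. Take $A=[K]\setminus\{k\}$ if $\theta_{km}\le\theta_{(i+1)m}$, and otherwise take the $i$ users with the largest $\theta_{jm}$. The rates therefore telescope:
\[
\sum_{A\ni k,\ |A|=i}\ \sum_md_{A,m}=\E[e_{k,i}-e_{k,i-1}].
\]
User $k$ owns a fraction $1/i$ of these messages. Summing over $i$ and $k$ gives $\E\phi(\alpha,s)=\E\Phi(\alpha)$, and by symmetry the users have equal shares. This proves Theorem \ref{T1}.

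For exchangeable users no antenna relabeling is needed, and $W_{A,m}$ is used by antenna $m$ alone. This proves Corollary \ref{C1}.

\subsection{Partial CSIT}
To prove Corollary \ref{C2}, let $\bF_{kl}=P^{(\alpha_{kl}-\alpha_{kk})/2}\hat G_{kl}$ and $\Gamma_k=\mathrm{diag}(P^{\gamma_{kl}/2})_l$. By (\ref{tri}), the matrices $\bF$ and $\Gamma_k\bF\Gamma_k^{-1}$ have bounded entries. They have the same determinant, so their inverses have entries $O(1/|\det\bF|)$. Lemma \ref{gauss}(b) gives $\E\big|\log|\det\bF|\big|=O(1)$.

Put $u=\bF x$. The seminorm of Lemma \ref{reg} is $\|x\|_k^2=P^{\alpha_{kk}}u_k^2+|\Gamma_kx|^2$. So $\|x\|_k$ and $(\sum_lP^{\alpha'_{kl}}u_l^2)^{1/2}$ agree within a factor $O(1+1/|\det\bF|)$.

For the outer bound, regard a small constant multiple of $\bF X$ as the input. It meets the power constraint. For achievability, send a small constant multiple of $|\det\bF|\,\bF^{-1}u$, where $u$ is the input of the scheme above. In both cases the new channel has profile $\alpha'$, with $\nu=O(1+1/|\det\bF|)$, and Theorem \ref{T1} applies.

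\section{Proof of Theorem \ref{T2}}
Put $c=a+\beta$. By Lemma \ref{reg}, the channel is regular for
\[
\|x\|_k^2=(\hat h_kx)^2+P^{\alpha-\beta}\sum_{l\ne k}x_l^2+P^{\alpha-c}x_k^2.
\]

\subsection{Outer Bound}
Round $\alpha$ and $\beta$ up, and $a$ down, to multiples of $1/\ell$. This changes all coefficients by bounded factors, preserves the hypothesis of (ii), and changes the claimed rate bounds by $O(1)$. The relation $\alpha=1+a$ is not used in this subsection.

\subsubsection{Atoms and Prices}
Take the floors from Lemma \ref{floor} and consider one slot. For multiples $y$ of $1/\ell$ with $0\le y<\alpha$, put
\[
\xi_l^y=\lfloor P^{(\alpha-y)/2}X_l\rfloor,\qquad\zeta_k^y=\lfloor P^{-y/2}\hat h_kX\rfloor.
\]
For $y\ge\alpha$ we interpret $\xi_l^y$ as $\lfloor X_l\rfloor$, which is part of $V$. User $k$ is \emph{active} at level $y$ if $y\ge s_k$. An active user is in
\[
\text{class 1 if }y<s_k+\beta,\qquad\text{class 2 if }s_k+\beta\le y<s_k+c,\qquad\text{class 3 if }y\ge s_k+c.
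\]
Let $K_1,K_2,K_3$ be the class sizes at level $y$. Put $K'=K_2+K_3$ and $\bar K=K_1+K'$.

At each level $y<\alpha$, the atoms of User $k$ are:
\begin{itemize}
\item $\zeta_k^y$, if it is in class 1;
\item $\xi_l^y$ for all $l\ne k$, if it is in class 2;
\item $\xi_l^y$ for all $l$, if it is in class 3.
\end{itemize}
By (\ref{cell}), $H(\cA_k\mid Q_k,S)\dle0$.

Say that $\cB$ covers $\xi_l^y$ if $\cB$ contains a class 3 user, or a class 2 user other than $l$, or User $l$ in class 2 together with another active user $j$. In the first two cases, (\ref{cell}) leaves $O(1)$ values for $\xi_l^y$. In the third case, $Q_l$ determines every $X_m$ with $m\ne l$ to within $O(P^{(y-\alpha)/2})$, and $Q_j$ determines $\hat h_jX$ to within $O(P^{y/2})$. This leaves $O(1+1/|\hat G_{jl}|)$ values for $\xi_l^y$, and the logarithm of this number has bounded mean.

Say that $\cB$ covers $\zeta_k^y$ if it covers $\xi_l^y$ for all $l$. These variables leave $O(1)$ values for $\zeta_k^y$. Coverage at one level implies coverage at all higher levels. In each slot only the finest covered variable of each kind matters, so the second hypothesis of Lemma \ref{avg} also holds.

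Suppose that User $k$ is active at level $y$. Then $\cB_k$ fails to cover $\xi_l^y$ only in one of two events.
\begin{itemize}
\item No user of class 2 or 3 precedes $k$. This has probability $1/(K'+1)$ if $k$ is in class 1, and $1/K'$ otherwise.
\item User $l$ is in class 2 and is the only active user preceding $k$. This has probability $1/(\bar K(\bar K-1))$ for each such $l\ne k$.
\end{itemize}
Accordingly, define
\[
p_k(y)=\begin{cases}\dfrac1{K'+1}+\dfrac{K_2}{\bar K(\bar K-1)},&k\text{ in class 1},\\[3mm]
\dfrac1{K'}+\dfrac{\mathbf 1\{\text{another user is in class 2}\}}{\bar K(\bar K-1)},&k\text{ in class 2 or 3}.\end{cases}
\]
Terms with denominator $\bar K(\bar K-1)$ are read as zero when $\bar K=1$.

Suppose that $p_k(y)\le\tau$. If $k$ is in class 1, then $U_{k,\tau}$ contains $\zeta_k^y$, $\xi_k^{y+c}$, and $\xi_l^{y+\beta}$ for $l\ne k$. If $k$ is in class 2 or 3, it contains $\xi_k^{y+a}$, and $\xi_l^y$ for $l\ne k$. In either case $U_{k,\tau}$ confines $X$ to a set of $\|\cdot\|_k$-diameter $O(P^{y/2})$. For $y\ge\alpha$, $V$ alone does so.

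Let $y_\tau$ be the least level in $[s_k,\alpha)$ with $p_k(y)\le\tau$, or $\max(\alpha,s_k)$ if there is none. By (\ref{maxent}), (\ref{R1}) and Jensen's inequality, $J_k(U_{k,\tau})\dle\ell\sum_t\E y_\tau$. A level $y\in[s_k,\alpha)$ lies below $y_\tau$ only if $\tau<p_k(y)$. Hence
\[
\int_0^1(y_\tau-s_k)\,d\tau\le\int_{s_k\le y<\alpha}p_k(y)\,dy.
\]
Lemma \ref{avg} now yields
\begin{equation}\label{gb}
C_\Sigma\le\ell\,\sup_s\int_0^\alpha g(y)\,dy+O(\log\log P),\qquad g(y)=\sum_{k\text{ active}}p_k(y).
\end{equation}

\subsubsection{Optimizing the Floors}
Number the users so that $s_1\le\dots\le s_K$, and use the formulas above for all real $y\ge0$. Below $s_1$ we have $g=0$. For $y\ge s_1$ we have $g\ge1$ and
\begin{equation}\label{dec}
g=1+\big(K_1-\mathbf 1\{y<s_1+\beta\}\big)+w-\lambda,
\end{equation}
where
\[
w=\frac{K'\,\mathbf 1\{K_2\ge1\}-\mathbf 1\{K_2=1\}}{\bar K(\bar K-1)},\qquad
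\lambda=K_1\Big(1-\frac1{K'+1}-\frac{K_2}{\bar K(\bar K-1)}\Big).
\]
The bracket in (\ref{dec}) is nonnegative and has integral $(K-1)\beta$ over $y\ge s_1$.

When $K_1\ge1$ we have $\bar K\ge K'+1$, so $K_2/(\bar K(\bar K-1))\le1/(K'+1)$. Considering $K'=0$, $K'=1$ and $K'\ge2$ separately gives
\begin{equation}\label{lam}
\lambda\ge0\ \text{ always},\qquad\lambda\ge K_1/3\ \text{ if }K'\ge1\text{ and }\bar K\ge3.
\end{equation}

Next, $w=0$ unless $K_2\ge1$ and $K'\ge2$. In that case, let $i=K_3+1$ be the smallest index in class 2. Then
\begin{equation}\label{w}
w\le1/i,\qquad w\le1/(\bar K-1).
\end{equation}
Indeed, if $K_2=1$ then $w\le1/K'=1/i$. If $K_2\ge2$ then $w\le1/(\bar K-1)\le1/i$.

Consider a progression $y_0,y_0+a,\dots$ with $b\ge1$ points. Each user is in class 2 at no more than one of these points, so the indices $i$ that occur are distinct. If $i=1$ occurs with $w>0$, then User 2 is in class 2 at the same point, and $i=2$ does not occur. So the sum of $w$ over the progression is at most $1+\sum_{i=3}^{\min(K,b+1)}1/i$. Integrating over $y_0\in[0,a)$ gives
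\begin{equation}\label{wint}
\int_0^\alpha w\,dy\le D_{\rm fp}-\alpha,\qquad\int_0^\infty w\,dy\le a\big(\cH_K-\tfrac12\big).
\end{equation}
Together with (\ref{gb})--(\ref{lam}), the first bound proves the upper bound in (i).

For (ii), the case $K=2$ follows from (i). So let $K\ge3$, which forces $\beta>0$. Since $g\ge1$ for $y\ge s_1$, (\ref{dec}) gives
\[
\int_0^\alpha g\,dy\le\alpha+(K-1)\beta+\int_0^\infty(w-\lambda)\,dy.
\]
It suffices to show that the last integral is at most $a/(K-1)$. It is invariant under a common translation of the floors, so assume $s_1=0$. Let $m$ be the number of users with $s_i<\beta$. For $y\ge\beta$ we have $K'\ge1$ and $\bar K\ge m$. Within this range, User $i$ is in class 1 on a set of length $\min(s_i,\beta)$.

\emph{Case $m\le2$.} Whenever a user $i\ge3$ is in class 1, we have $y\ge\beta$ and $\bar K\ge3$. So (\ref{lam}) gives $\int\lambda\ge(K-2)\beta/3\ge\eta_Ka$. By (\ref{wint}), $\int(w-\lambda)\le a/(K-1)$.

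\emph{Case $m\ge3$.} Now (\ref{lam}) applies for all $y\ge\beta$, so
\[
\int\lambda\,dy\ge\tfrac13\big(s_2+s_m+(K-m)\beta\big).
\]
User 1 is in class 2 on a set of length $a$, and there $w\le1/(m-1)$. For $i\ge2$, User $i$ has the smallest index in class 2 on a set of length $\min(a,s_i-s_{i-1})$. Thus (\ref{w}) gives
\[
\int w\,dy\le\frac a{m-1}+\frac{s_2}2+\frac{s_m-s_2}3+a(\cH_K-\cH_m).
\]
Subtracting,
\[
\int(w-\lambda)\,dy-\frac a{K-1}\le a\sum_{i=m}^{K-1}\Big(\frac1{i(i-1)}+\frac1{i+1}\Big)-\frac{(K-m)\beta}3.
\]
The summands decrease with $i$, and their sum over $2\le i\le K-1$ is $\eta_K$. So the displayed sum is at most $(K-m)\eta_K/(K-2)$. The right side is then nonpositive by hypothesis, which proves the outer bound in (ii).

\subsection{Achievability}
\paragraph{The value $D_{\rm fp}$.} Ignore the estimates. By Lemma \ref{reg} and Theorem \ref{T1}, $\phi(\alpha,s)$ is achievable for every $s$. Take $s_1=s_2=0$ and $s_i=(i-2)a$ for $i\ge3$.

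Fix a level $y\in(0,\alpha)$ that is not a multiple of $a$, and let $\bar K$ users have $s_j<y$. Using an antenna $m\ne k$ in the definition of $\kappa_k$ shows that $\kappa_k(y)\le\bar K$. It also shows that $\kappa_k(y)\le\bar K-1$ if some $m\ne k$ has $y-a<s_m<y$. So the total integrand in (\ref{int}) is at least $2$ on $(0,a)$, at least $1+1/i$ on $((i-2)a,(i-1)a)$ for $3\le i\le K$, and at least $1$ elsewhere. Integrating over $(0,\alpha)$ gives $D_{\rm fp}$.

\paragraph{The value $D_{\rm zf}$.} Superimpose three layers of independent Gaussian codewords, scaled by a constant to meet the power constraint. A signal has \emph{level} $y$ if its received power is of order $P^y$. In expected logarithm, upper bounds on the levels below follow from (\ref{R1}). Lower bounds follow from (\ref{logb}), the density bound on the estimates, and Lemma \ref{gauss}(b).
\begin{enumerate}
\item A common codeword with $1-\beta$ GDoF is sent at full power, with independent symbols on all antennas. It reaches every user at level $\alpha$.
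\item For each $m$, a codeword with $a/(K-1)$ GDoF is sent to all users other than $m$. Fix some $l\ne m$. The codeword has power $P^{-(1-\beta)}$ and direction $\hat G_{ml}\mathbf e_m-P^{-a/2}\hat G_{mm}\mathbf e_l$, where the $\mathbf e_j$ are the coordinate vectors. This direction is orthogonal to $\hat h_m$. So the codeword reaches User $m$ at level at most $0$, and every other user at level $c$.
\item For each $k$, a private codeword with $\beta$ GDoF is sent at power $P^{-(\alpha-\beta)}$. Its direction is column $k$ of the adjugate of the matrix with rows $P^{-\alpha/2}\hat h_j$. Lemma \ref{gauss}(b) applies to this matrix along a cyclic permutation. So the codeword reaches User $k$ at level $\beta$, and every other user at level at most $0$.
\end{enumerate}
Each user first decodes the common codeword, for which $\alpha-c=1-\beta$ levels are available. It then jointly decodes its $K-1$ codewords of the second layer. Every nonempty subset of them has $c-\beta=a$ levels available, and together they carry $a$ GDoF. Finally it decodes its private codeword. The total is
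\[
(1-\beta)+\frac{Ka}{K-1}+K\beta=D_{\rm zf}.
\]
This completes the proof of Theorem \ref{T2}.

\section{Conclusion}
Under finite precision CSIT, statistical symmetry among the users is enough to determine the sum GDoF of the broadcast channel, however asymmetric each realization may be. The optimal scheme uses Gaussian codebooks, power control and message splitting across states. The outer bound rests on the noise floors that every reliable code creates, and it continues to work with partial CSIT, where it gives exact results in the strong interference regime. Three questions remain open here: the window of small positive $\beta$ in Theorem \ref{T2}, an exact formula for partial CSIT outside condition (\ref{tri}), and the extension to estimation errors that stay fixed over many channel uses.

\end{document}
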